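\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\def\C{\mathbb C}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\R{\mathbb R}\def\P{\mathbb P}
\def\bT{\mathbf T}\def\sM{\mathsf M}
\def\cS{\mathcal S}\def\cT{\mathcal T}\def\cH{\mathcal H}
\def\cD{\mathcal D}\def\cR{\mathcal R}\def\cF{\mathcal F}\def\cA{\mathcal A}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{The quantum cohomology of horospherical varieties and mirror symmetry}
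\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective horospherical variety whose open orbit is a torus
bundle over $G/P$. We prove that summation over the orbits in the arc space of $X$
identifies the big equivariant quantum $D$-module of $X$ with that of $G/P$, taken
over a larger Novikov ring. No positivity of $-K_X$ is assumed. We deduce a
presentation of the quantum cohomology of $X$ which extends Batyrev's presentation
for toric varieties. Its classical limit expresses the ordinary cohomology of $X$
through the weighted Stanley--Reisner ring and the \emph{quantum} cohomology of
$G/P$, answering a question of Batyrev and Moreau. For Fano $X$ we construct a
Landau--Ginzburg mirror, prove the $D$-module mirror conjecture, and show that the
positive real locus of the mirror corresponds to the Gamma class.
\end{abstract}

\maketitle

\section*{Introduction}

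All varieties in this paper are complex, and cohomology has complex coefficients
unless stated otherwise.

Let $X$ be a smooth projective embedding of a horospherical homogeneous space $G/H$.
The open orbit is a principal bundle under the torus $T=P/H$ over the flag variety
$Y=G/P$, where $P=N_G(H)$. Write $M$ and $N$ for the character and cocharacter
lattices of $T$, $r$ for their rank, and $\Sigma\subset N_\R$ for the colored fan of
$X$. A Borel subgroup stabilizes two kinds of prime divisors: the colors $D_\alpha$,
which come from the Schubert divisor classes $h_\alpha$ of $Y$, and the $G$-stable
divisors $D_1,\dots,D_t$. Let $\cD$ index all of them. Each $b\in\cD$ defines a
vector $\varrho_b\in N$.

Our model is the toric case, in which $Y$ is a point. There $H^*(X)$ is the
Stanley--Reisner ring of $\Sigma$ modulo $r$ linear forms. Batyrev \cite{Ba93}
deformed this presentation, and Givental's mirror theorem \cite{Gi98} relates the
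deformation to quantum cohomology and to a Laurent polynomial. Iritani \cite{Ir17b}
extended it to the big equivariant theory.

For horospherical varieties, Batyrev and Moreau \cite{BM13} showed that, up to a set
of measure zero, the arc space of $X$ is a union of $G(\C[[t]])$-orbits indexed by
$N$. Motivic integration over these orbits expresses the Betti numbers of $X$ through
a weighted Stanley--Reisner ring $R^w_\Sigma$. They asked for a description of the
ring $H^*(X)$ involving $R^w_\Sigma$ \cite[Question 6.4]{BM13}. We show that the same
orbits govern the whole genus zero Gromov--Witten theory of $X$.

Put $\Lambda=\Z^{\cD}$. Then $H_2(X,\Z)$ is the kernel of
$\varrho:\Lambda\to N$. Let $\Eff$ be the monoid of lattice points in the Mori cone
and set
\[
 \Lambda_+=\Eff+\N^{\cD}.
\]
We write $q^\beta$ for the monomial of $\beta\in\Lambda$, and $Q^d=q^d$ when
$d\in H_2(X,\Z)$. The variables $q_\alpha$ serve as the Novikov variables of $Y$.
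We abbreviate $x_j=q_j$. For $m\in M$ put
\begin{equation}\label{eq:f}
 f_m=\sum_\alpha\langle m,\varrho_\alpha\rangle h_\alpha
     +\sum_{j=1}^t\langle m,\varrho_j\rangle x_j ,
\end{equation}
and let $f_1,\dots,f_r$ correspond to a basis of $M$.

\begin{ithm}\label{A}
There is $\tau\in H^*(X)[[Q]]$, vanishing at $Q=0$, and an isomorphism of graded
$\C[[Q]]$-algebras
\[
 \big(H^*(X)[[Q]],\star_\tau\big)\simeq
 \big(QH^*(G/P)\otimes_{\C[q_\alpha]}\C[[\Lambda_+]]\big)\big/(f_1,\dots,f_r).
\]
If $X$ is Fano, then $\tau=0$, no completion is needed, and
$D_\alpha\mapsto h_\alpha$, $D_j\mapsto x_j$.
\end{ithm}

Here $QH^*(G/P)$ is the small quantum cohomology ring. At $Q=0$ the ring
$\C[\Lambda_+]$ becomes $R^w_\Sigma$. The variable $q_\alpha$ becomes the generator
attached to the ray through $\varrho_\alpha$ if $\alpha$ is a color of $\Sigma$, and
it becomes zero otherwise. This answers the question of Batyrev and Moreau.

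\begin{ithm}\label{B}
The sequence $f_1,\dots,f_r$ is regular in
$QH^*(G/P)\otimes_{\C[q_\alpha]}R^w_\Sigma$, and the quotient is isomorphic to
$H^*(X)$ as a graded ring.
\end{ithm}

Thus the weights in $R^w_\Sigma$ are the degrees of the quantum parameters of $G/P$.
Now let $W_Y$ be Rietsch's superpotential for $Y$ \cite{Ri08}.

\begin{ithm}\label{C}
Let $X$ be Fano. Regard $W=W_Y+x_1+\dots+x_t$ as a family of functions in which $Q$
is held fixed. Then the Brieskorn lattice of $W$ is the small quantum $D$-module of
$X$. The integral of $e^{-W}$ over the positive real locus equals the pairing of the
$J$-function of $X$ with the Gamma class of $X$.
\end{ithm}

The precise statement is Theorem~\ref{t:mirror}. Its last assertion is the mirror
symmetric Gamma conjecture of \cite{Ir09,KKP} for the structure sheaf.

All three results rest on Theorem~\ref{t:main}, which treats arbitrary bulk
parameters. The idea is to replace the motivic volume of each orbit in the arc space
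by the inverse of its equivariant Euler class. For Fano $X$ the formula of
\cite{BM13} then turns into the identity
\begin{equation}\label{eq:intro}
 \sum_{n\in N}q^{\ell(n)}\,
 \frac{J_X|_{\mathcal C_n}}{e(\text{normal bundle of }\mathcal C_n)}
 =e^{(x_1+\dots+x_t)/z}\,J_{G/P},
\end{equation}
where $\mathcal C_n$ is the orbit indexed by $n$ and $\ell:N\to\Lambda$ is a
piecewise linear lift.

The sum in \eqref{eq:intro} is the discrete Fourier transform of Iritani and Sanda
\cite{Ir25} for the GIT quotient $X/\!/T=G/P$. Their reduction conjecture, motivated
by Teleman \cite{Te14}, predicts that such a transform lands on the Givental cone of
the quotient; see \cite{QK} for related results on the quantum Kirwan map. We prove
the case we need directly. What is special to horospherical varieties is that the
transform is \emph{bijective} over the Novikov ring of $X$, so that the quotient
determines $X$. Our use of shift operators follows \cite{Ir17a,Ir17b}.

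Several cases were known. Without colors, $X$ is a toric bundle over $Y$. Its
cohomology is described in \cite{SU03,HKM}, and its mirror theorem is due to Brown
\cite{Bro14}. Non-split projective and toric bundles are treated in \cite{IK,Ko}. In
Picard rank one, quantum Chevalley formulas were obtained by Gonzales, Pech, Perrin
and Samokhin \cite{GPPS}; see also \cite{PM}. Theorem~\ref{C} is due to Givental and
Iritani \cite{Gi98,Ir09} for toric varieties. For flag varieties it is due to Chow
\cite{Ch23,Ch25}, whose theorems we use in Section~\ref{S:mirror}. We do not treat
general spherical varieties, and our results for non-Fano $X$ concern formal series.

Section~\ref{S:qdm} recalls quantum $D$-modules and shift operators.
Section~\ref{S:hor} gives a basis of the equivariant cohomology of $X$.
Section~\ref{S:arc} studies the sum over the arc space, and Section~\ref{S:main}
proves the main theorem together with Theorems~\ref{A} and~\ref{B}.
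Section~\ref{S:mirror} proves Theorem~\ref{C}. In Section~\ref{S:app} we return to
singular varieties.

\section{Quantum $D$-modules and shift operators}\label{S:qdm}

Let a torus $\bT$ act with finitely many fixed points on a smooth projective variety
$V$. Put $R_\bT=H^*_\bT(\mathrm{pt})$, the ring of polynomials in
$\lambda\in\Lie\bT$. We use complex degrees, with $\deg z=1$ and
$\deg Q^d=c_1(V)\cdot d$. \emph{All completions are graded}: double brackets denote
finite sums of homogeneous series.

Let $\cH_V$ be obtained from $H^*_\bT(V)[z]$ by inverting the linear forms $w+cz$
with $w\in H^2_\bT(\mathrm{pt})$ and $c\neq0$. Expansion at $z=\infty$ embeds $\cH_V$
in $H^*_\bT(V)((z^{-1}))$. An element $f\in\cH_V$ is also determined by the rational
functions $f|_p(\lambda,z)$, $p\in V^\bT$.

Let $\tau\in H^*_\bT(V)[[Q]]$ have degree one and vanish at $Q=0$. The fundamental
solution $\sM_V(\tau)$ is defined by
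\[
 (\sM_V(\tau)\phi,\phi')=(\phi,\phi')+\sum_{(d,l)\ne(0,0)}\frac{Q^d}{l!}
 \Big\langle\phi,\tau,\dots,\tau,\frac{\phi'}{z-\psi}\Big\rangle_{0,l+2,d}.
\]
We put
\[
 \cT^V_\tau=\sM_V(\tau)\big(H^*_\bT(V)[z][[Q]]\big),\qquad
 J_V(\tau)=\sM_V(\tau)1=1+\tau/z+O(z^{-2}),
\]
and $J_V=J_V(0)$. Since $\sM_V(\tau)=\mathrm{id}+O(z^{-1})$, the series $J_V(\tau)$
is the only element of $\cT^V_\tau$ of the form $1+O(z^{-1})$. In particular
$\cT^V_\tau$ determines $\tau$.

For $\xi\in H^2_\bT(V)$ let $\partial_\xi Q^d=(\xi\cdot d)Q^d$ and
$\delta_\xi=z\partial_\xi+\xi$. The derivative of $\sM_V$ with respect to $\tau$ in
the direction $\phi$ is $z^{-1}\sM_V(\tau)\circ(\phi\star_\tau)$. Together with the
divisor equation this gives
\begin{equation}\label{eq:qde}
 \delta_\xi\circ\sM_V(\tau)
 =\sM_V(\tau)\circ\big(z\partial_\xi+(\xi+\partial_\xi\tau)\star_\tau\big).
\end{equation}

\begin{lemma}\label{l:poles}
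The coefficients of any $f\in\cT^V_\tau$ lie in $\cH_V$. Their restrictions to a
fixed point $p$ have poles only along $z=0$ and $w+cz=0$, where $w$ is a weight of
$T_pV$ and $c$ is a positive integer.
\end{lemma}

\begin{proof}
Take $\phi'=[p]$ and apply virtual localization. On a fixed component, $\psi$ is a
nilpotent class plus a weight. This weight is $0$ if the last marking lies on a
contracted component, and is of the form $-w/c$ otherwise. Denominators independent
of $z$ cancel, because the expansion at $z=\infty$ has coefficients in
$H^*_\bT(V)$.
\end{proof}

For a cocharacter $k$ and a fixed point $p$, define $k_p\in H_2^\bT(V,\Z)$ by
$\xi\cdot k_p=\xi|_p(k)$, and put
\[
 \Delta_p(k)=\prod_{w\in T_pV}
 \frac{\prod_{c\le0}(w+cz)}{\prod_{c\le-w(k)}(w+cz)} .
\]
The outer product runs over the weights of $T_pV$. If $\beta\in H_2^\bT(V,\Z)$ maps
to the cocharacter $k$, the \emph{shift operator} $\cS^\beta$ is given by
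\begin{equation}\label{eq:shift}
 (\cS^\beta f)|_p=Q^{\beta-k_p}\,\Delta_p(k)\,f|_p(\lambda-kz,z).
\end{equation}
One checks directly that
\begin{equation}\label{eq:comm}
 \cS^\beta\cS^{\beta'}=\cS^{\beta+\beta'},\qquad
 \cS^d=Q^d\ \ (d\in H_2(V,\Z)),\qquad
 [\delta_\xi,\cS^\beta]=z(\xi\cdot\beta)\cS^\beta .
\end{equation}

\begin{prop}[{\cite[Theorem 3.14]{Ir17a}; see also \cite[\S2]{Ir23}}]\label{p:shift}
Suppose that $\beta$ maps to $k$, and that $w(k)\ge0$ for all weights $w$ of $T_pV$.
Then $\cS^\beta\cT^V_\tau\subseteq Q^{\beta-k_p}\cT^V_\tau$.
\end{prop}

Such a point $p$ exists for every $k$. These statements hold for the universal
parameter $\tau$. They therefore remain true when the Novikov ring is enlarged and
$\tau$ lies in the maximal ideal of the larger ring.

\section{Horospherical varieties}\label{S:hor}

We keep the notation of the introduction and refer to \cite[\S2]{BM13} and
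\cite[\S28]{Ti11} for background. Let $(\epsilon_b)$ be the standard basis of
$\Lambda$. We identify $\epsilon_\alpha$ with the curve class on $Y$ dual to
$h_\alpha$. Put $a_\alpha=c_1(Y)\cdot\epsilon_\alpha\ge2$ and $a_j=1$. Then
$-K_X=\sum a_bD_b$, and we set $\deg q_b=a_b$.

Let $\bT$ be the group of automorphisms of $X$ generated by $T$ and a maximal torus
of the Borel subgroup. Then $A=\bT/T$ is a maximal torus of the adjoint group through
which $G$ acts on $Y$. For $y\in Y^A$, the points of $G/H$ over $y$ have a common
stabilizer in $\bT$. It is the image of a splitting $\iota_y:A\to\bT$. We use the
fixed point of the open Schubert cell to write $\bT=A\times T$ and
$\lambda=(\chi,\nu)$.

The symbols $D_b$ and $h_\alpha$ also denote equivariant fundamental classes. The
complement of the $D_b$ is the product of an affine space and $T$. Hence
$H^2_\bT(X,\Z)$ is the direct sum of the character lattice of $A$ and
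$\Lambda^*=\bigoplus\Z D_b$. We normalize the action of $T$ so that
\begin{equation}\label{eq:lin}
 m=\sum_b\langle m,\varrho_b\rangle D_b\qquad(m\in M).
\end{equation}
Dually, $H_2^\bT(X,\Z)$ is the direct sum of the cocharacter lattice of $A$ and
$\Lambda$. Restriction to the open orbit gives
\[
 \kappa:H^*_\bT(X)\to H^*_\bT(G/H)=H^*_A(Y),\qquad
 \kappa(D_\alpha)=h_\alpha,\quad\kappa(D_j)=0 .
\]

Let $\cF$ be the set of colors of $\Sigma$ and $\cR=\cF\sqcup\{1,\dots,t\}$. Since
$X$ is smooth, $\Sigma$ is a regular fan whose primitive ray generators are the
distinct vectors $\varrho_i$, $i\in\cR$ \cite[Theorem 5.1]{BM13}. Let $\cR_\sigma$
index the rays of a cone $\sigma$, and let $X_\sigma\subseteq X$ be the corresponding
simple open subvariety. If $\sigma$ is maximal, the closed orbit of $X_\sigma$ is a
flag variety $Y_\sigma=G/P_\sigma$ with $P\subseteq P_\sigma$. It lies in $D_b$
exactly when $b\in\cR_\sigma$.

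\begin{lemma}\label{l:local}
Let $\sigma$ be maximal, and let $(m_i)$ be the basis of $M$ dual to
$(\varrho_i)_{i\in\cR_\sigma}$. Then $X_\sigma$ is a direct sum of homogeneous vector
bundles $E_i$ over $Y_\sigma$, where $E_i$ has rank $a_i$ and $T$ acts on it by
$m_i$. The open orbit consists of the vectors all of whose components are nonzero.
\end{lemma}

\begin{proof}
We have $X_\sigma=G\times_{P_\sigma}Z$, where $Z$ is an affine embedding of
$P_\sigma/H$ with weight monoid $\sigma^\vee\cap M$ \cite[\S28]{Ti11}. The $T$-weight
spaces of $\C[Z]$ are irreducible by the Borel--Weil theorem. So $\C[Z]$ is generated
by those of the weights $m_i$, which we denote by $V_i^*$. Smoothness at the vertex
gives $Z=\bigoplus V_i$. The complete variety $P_\sigma/P$ is open in
$\prod\P(V_i)$, hence equal to it.

The Schubert lines of $P_\sigma/P$ have the classes $\epsilon_\alpha$ with
$\alpha\in\cF\cap\cR_\sigma$. The class $\kappa(m_i)$ restricts to the hyperplane
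class of $\P(V_i)$, and
$\kappa(m_i)\cdot\epsilon_\alpha=\langle m_i,\varrho_\alpha\rangle$. Thus
$\epsilon_\alpha$ is the class of a line in $\P(V_\alpha)$, and
$\dim V_\alpha=c_1(Y)\cdot\epsilon_\alpha$. The remaining $V_i$ have dimension one.
\end{proof}

The $\bT$-fixed points of $X$ are therefore the $A$-fixed points of the $Y_\sigma$.
Let $p\in Y_\sigma$ be the image of $y\in Y^A$. Then $p$ is in the closure of the
fiber of $G/H$ over $y$, which $\iota_y(A)$ fixes pointwise. Hence
\begin{equation}\label{eq:kappa}
 \kappa(\phi)|_y=\iota_y^*(\phi|_p),\qquad
 \iota_y^*T_pX\simeq T_yY\oplus\C^r .
\end{equation}
The map $\kappa$ extends to $\cH_X\to\cH_Y$, because $\kappa(w)+cz$ divides
$\prod_y(\iota_y^*w+cz)$.

For maximal $\sigma$, let $\ell_\sigma:N\to\Lambda$ be the linear map with
$\ell_\sigma(\varrho_i)=\epsilon_i$ for $i\in\cR_\sigma$. Put
$\ell(n)=\ell_\sigma(n)$ for $n\in\sigma$. By \eqref{eq:lin}, we have
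$n_p=\ell_\sigma(n)$ for all $n\in N$ and all fixed points $p\in Y_\sigma$.

By Brion's criterion \cite[\S3.3]{Br89}, a class $L\in\Lambda^*$ is ample if and only
if it is positive on $\epsilon_b-\ell_\sigma(\varrho_b)$ for all maximal $\sigma$ and
all $b\notin\cR_\sigma$. These classes thus span the Mori cone. Consequently
$\beta-\ell_\sigma(\varrho(\beta))\in\Eff$ for every $\beta\in\N^\cD$, and
\begin{equation}\label{eq:monoid}
 \Lambda_+=\bigsqcup_{n\in N}\big(\ell(n)+\Eff\big),\qquad
 \C[\Lambda_+]/(Q^d:d\in\Eff\smallsetminus0)=R^w_\Sigma .
\end{equation}
Here $R^w_\Sigma$ is the Stanley--Reisner ring of $\Sigma$ on the generators $q_i$,
$i\in\cR$, of degrees $a_i$.

If $L$ is ample, let $L^\sigma$ be the class congruent to $L$ modulo $M$ whose
coefficients vanish on $\cR_\sigma$. Its other coefficients are positive. Replacing
$L$ by $\sum_\sigma L^\sigma$, we fix an ample $L\in\Lambda^*$ with positive
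coefficients. We call $L\cdot\beta$ the \emph{order} of $q^\beta$. There are finitely
many $\beta\in\Lambda_+$ of each order, and only $\beta=0$ has order zero.

Let $Z_i$ be the orbit closure attached to the ray $i\in\cR$. In the chart of
Lemma~\ref{l:local} it is the zero locus of the $E_i$-component. For
$\ell(n)=\sum n_i\epsilon_i$ put $Z^n=\prod[Z_i]^{n_i}$.

\begin{prop}\label{p:basis}
There are homogeneous $\phi_1,\dots,\phi_e\in H^*_\bT(X)$ whose images under $\kappa$
form an $R_A$-basis of $H^*_A(Y)$. The classes $Z^n\phi_a$, for $n\in N$ and
$1\le a\le e$, form an $R_A$-basis of $H^*_\bT(X)$.
\end{prop}

\begin{proof}
For maximal $\sigma$ we have $H^*_\bT(X_\sigma)=H^*_A(Y_\sigma)[m_i]$. The class
$[Z_i]$ is the Euler class of $E_i$, a monic polynomial in $m_i$. So these classes
form a regular sequence. By the Gysin sequence, removing $Z_i$ amounts to dividing by
$[Z_i]$. It follows that, for every cone $\sigma$, the ring $H^*_\bT(X_\sigma)$ is
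free over $R_A[\,[Z_i]:i\in\cR_\sigma]$, with any homogeneous lifts of a basis of
$H^*_A(Y)$ as a basis. This ring is also the equivariant cohomology of the closed
orbit $O_\sigma\subseteq X_\sigma$.

Build $X$ by adding the orbits $O_\sigma$ in order of increasing $\dim\sigma$. All
cohomology is even, so the Gysin sequences are short exact. In particular $\kappa$ is
surjective. At the step $\sigma$, the classes $Z^n\phi_a$ with $n$ in the relative
interior of $\sigma$ restrict to the push-forwards of a basis of
$H^*_\bT(O_\sigma)$. This proves the claim.
\end{proof}

\section{Summation over the arc space}\label{S:arc}

From now on we allow finitely many auxiliary variables of arbitrary degrees to be
included among the variables $Q$. They count no curves, and serve to make $\tau$ a
general bulk parameter. We enlarge $\Eff$, $\Lambda$ and $\Lambda_+$ accordingly and
give the new variables order one. The new linear forms in $\Lambda^*$ have zero
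cohomology class. The theory of $Y$ is taken $A$-equivariantly over
$\C[[\Lambda_+]]$. On $\cH_Y[[\Lambda_+]]$ we put
$\delta_\xi=z\partial_\xi+\kappa(\xi)$ for $\xi\in\Lambda^*$, where
$\partial_\xi q^\beta=(\xi\cdot\beta)q^\beta$.

\begin{defi}
For $f\in\cT^X_\tau[Q^{-1}]$ set
\[
 F(f)=\sum_{n\in N}q^{\ell(n)}\,\kappa\big(\cS^{-\ell(n)}f\big).
\]
\end{defi}

Each term makes sense by Proposition~\ref{p:shift} and Lemma~\ref{l:poles}. It does
not change if $\ell(n)$ is replaced by another lift of $n$. To compute it at
$y\in Y^A$, choose a maximal cone $\sigma\ni n$ and let $p\in Y_\sigma$ be the image
of $y$. All the numbers $w(n)$, $w\in T_pX$, are nonnegative. Formulas
\eqref{eq:shift} and \eqref{eq:kappa} give
\begin{equation}\label{eq:term}
 \kappa\big(\cS^{-\ell(n)}f\big)\big|_y
 =\frac{f|_p(\iota_y\chi+nz,\,z)}
       {\prod_{w\in T_pX}\prod_{c=1}^{w(n)}(\iota_y^*w+cz)} .
\end{equation}
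Thus $F$ maps $\cT^X_\tau$ to $\cH_Y[[\Lambda_+]]$, preserves degrees, and is
$Q$-adically continuous. By \eqref{eq:comm},
\begin{equation}\label{eq:inter}
 F(\cS^\beta f)=q^\beta F(f)\quad(\beta\in\Lambda),\qquad
 F(\delta_\xi f)=\delta_\xi F(f)\quad(\xi\in\Lambda^*).
\end{equation}

\begin{rem}
The orbit $\mathcal C_n$ of \cite[Theorem 3.1]{BM13} consists of the arcs in
$X_\sigma$ whose $E_i$-component vanishes to order exactly $n_i$. If $z$ is the
parameter of loop rotation, the denominator in \eqref{eq:term} is the Euler class of
its normal bundle. This is the meaning of the left side of \eqref{eq:intro}.
\end{rem}

A cocharacter $k$ of $A$ lifts to a class in $H_2^A(Y,\Z)$ on which all $h_\alpha$
vanish. With $h_y(k)=\sum_\alpha h_\alpha|_y(k)\,\epsilon_\alpha$, the corresponding
shift operator is
\[
 (\cS_Y^kg)|_y=q^{-h_y(k)}\Delta_y(k)\,g|_y(\chi-kz,z).
\]

\begin{defi}
A series $g\in\cH_Y[[\Lambda_+]]$ is \emph{admissible} if

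(a) the coefficients of each $g|_y$ have poles only along $z=0$ and $\gamma+cz=0$,
where $\gamma$ is a weight of $T_yY$ and $c$ is a positive integer;

(b) the coefficients of $\cS^k_Yg$ lie in $\cH_Y$ for every $k$.
\end{defi}

By Section~\ref{S:qdm}, every element of $\cT^Y_\eta$ is admissible, for any
$\eta\in H^*_A(Y)[[\Lambda_+]]$ of degree one without constant term.

\begin{lemma}\label{l:adm}
Every element of $F(\cT^X_\tau)$ is admissible.
\end{lemma}

\begin{proof}
By \eqref{eq:kappa}, each $\iota_y^*w$ is zero or a weight of $T_yY$. So (a) follows
from \eqref{eq:term}, Lemma~\ref{l:poles} and $w(n)\ge0$.

For (b), view $k$ as an element of $H_2^\bT(X,\Z)$. By Proposition~\ref{p:shift} it
suffices to show that $\cS^k_YF(f)=F(\cS^kf)$. Fix $y$, with image $p$ in some
$Y_\sigma$, and put $\beta=(\iota_yk)_p$. By \eqref{eq:kappa} we have
$\beta=k+h_y(k)$ and $\iota_y^*\Delta_p(\iota_yk)=\Delta_y(k)$. Hence
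\[
 \kappa(\cS^\beta f')|_y=\Delta_y(k)\,\kappa(f')|_y(\chi-kz,z)
 \qquad\big(f'\in\cT^X_\tau[Q^{-1}]\big).
\]
Apply this to $f'=\cS^{-\ell(n)}f$, multiply by $q^{\ell(n)}$ and sum over $n$. Since
$F(\cS^\beta f)=q^{h_y(k)}F(\cS^kf)$, we get the required identity at $y$.
\end{proof}

The next lemma is a form of Givental's recursion for residues \cite{Gi98}.

\begin{lemma}\label{l:rigid}
If an admissible series $g=\sum g_\beta q^\beta$ has no terms of order less than $l$,
then $g_\beta\in H^*_A(Y)[z,z^{-1}]$ for every $\beta$ of order $l$.
\end{lemma}

\begin{proof}
We must exclude a pole of $g_\beta|_y$ along $\gamma+cz=0$. The weight $\gamma$ is a
root. It is primitive in the root lattice, and no other weight of $T_yY$ is
proportional to it. It is tangent to an invariant curve joining $y$ to another fixed
point $y'$. The class $d$ of this curve is a nonzero sum of classes
$\epsilon_\alpha$, so it has positive order.

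Choose $k$ with $\gamma(k)=c$. Then $h_y(k)-h_{y'}(k)=cd$. Consider the coefficient
of $q^{\beta-h_y(k)}$ in $\cS^k_Yg$. Its restriction to $y'$ comes from
$g_{\beta-cd}$, and so vanishes. It lies in $\cH_Y$, so its restrictions to $y$ and
$y'$ are regular and equal along $\gamma=0$. Therefore
$\Delta_y(k)\,g_\beta|_y(\chi-kz,z)$ vanishes along $\gamma=0$. The factor
$\Delta_y(k)$ has a simple zero there. Thus $g_\beta|_y$ is regular along
$\gamma+cz=0$.
\end{proof}

\section{The quantum cohomology of horospherical varieties}\label{S:main}

Put $W_0=x_1+\dots+x_t$. The main result of the paper is the following.

\begin{thm}\label{t:main}
Let $X$ be a smooth projective horospherical variety. There is a bijection
$\tau\mapsto\eta$ between

-- the elements $\tau\in H^*_\bT(X)[[Q]]$ of degree one with $\tau\equiv0$ modulo $Q$, and

-- the elements $\eta\in H^*_A(Y)[[\Lambda_+]]$ of degree one with $\eta\equiv W_0$
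modulo $Q$,

\noindent
such that $F$ maps $\cT^X_\tau$ bijectively onto $\cT^Y_\eta$. Thus
\[
 \Theta=\sM_Y(\eta)^{-1}\circ F\circ\sM_X(\tau):\
 H^*_\bT(X)[z][[Q]]\longrightarrow H^*_A(Y)[z][[\Lambda_+]]
\]
is a graded $R_A[z][[Q]]$-linear isomorphism which intertwines the quantum
connections \eqref{eq:qde}. One has $\Theta(1)\equiv1$ modulo $Q$.

If $X$ is Fano, then $\tau=0$ corresponds to $\eta=W_0$. In that case $\Theta(1)=1$
and $F(J_X)=e^{W_0/z}J_Y$.
\end{thm}

We first construct $\eta$, in two lemmas. Fix $\tau$ and classes $\phi_a$ as in
Proposition~\ref{p:basis}. Let $\Phi$ be the $R_A[z][[\Lambda_+]]$-linear map on
$H^*_A(Y)[z][[\Lambda_+]]$ with
\[
 \Phi(\kappa\phi_a)=F(\sM_X(\tau)\phi_a).
\]
Its term of order zero is the identity, so $\Phi$ is injective.

\begin{lemma}\label{l:free}
The map $F$ is injective on $\cT^X_\tau$, and its image is the image of $\Phi$.
\end{lemma}

\begin{proof}
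By Proposition~\ref{p:shift} and \eqref{eq:monoid}, the operators
$\mathbb S^\beta=\sM_X(\tau)^{-1}\cS^\beta\sM_X(\tau)$, $\beta\in\Lambda_+$, preserve
$H^*_\bT(X)[z][[Q]]$. They are $R_A[z]$-linear.

Set $Q=0$ and $z=0$, and let $p\in Y_\sigma$. By \eqref{eq:shift}, the restriction of
$\mathbb S^{\ell(n)}\phi$ to $p$ becomes $\phi|_p\prod_ww^{w(n)}$ if $n\in\sigma$. It
becomes zero otherwise, since then $\ell(n)-\ell_\sigma(n)\in\Eff\smallsetminus0$. So
$\mathbb S^{\ell(n)}\phi$ reduces to $Z^n\phi$.

By Proposition~\ref{p:basis} and successive approximation, each homogeneous element
of $H^*_\bT(X)[z][[Q]]$ is uniquely a homogeneous sum
$\sum r_{\beta,a}\mathbb S^\beta\phi_a$ with $\beta\in\Lambda_+$ and
$r_{\beta,a}\in R_A[z]$. Every such sum converges $Q$-adically, because only finitely
many $q^{\ell(n)}$ have bounded degree. By \eqref{eq:inter}, its image under
$F\circ\sM_X(\tau)$ is $\Phi(\sum r_{\beta,a}q^\beta\kappa\phi_a)$.
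\end{proof}

\begin{lemma}\label{l:red}
There is a unique $\eta\in H^*_A(Y)[[\Lambda_+]]$ of degree one, without constant
term, such that $F(\cT^X_\tau)=\cT^Y_\eta$.
\end{lemma}

\begin{proof}
Uniqueness was noted in Section~\ref{S:qdm}. We construct $\eta$ and an automorphism
$U$ of $H^*_A(Y)[z][[\Lambda_+]]$ such that $\Phi U=\sM_Y(\eta)$. Start with $\eta=0$
and $U=\mathrm{id}$. Suppose that the equality holds in orders less than $l$, where
$l\ge1$. For $\beta$ of order $l$, let $K$ be the coefficient of $q^\beta$ in
$\Phi U-\sM_Y(\eta)$. By Lemmas~\ref{l:free}, \ref{l:adm} and~\ref{l:rigid}, we have
a finite sum
\[
 K=\sum_jK_jz^{-j},\qquad K_j\in\mathrm{End}_{R_A}H^*_A(Y).
\]

The images of $\Phi U$ and $\sM_Y(\eta)$ are stable under each $\delta_\xi$, by
\eqref{eq:qde} and \eqref{eq:inter}. Applying $\delta_\xi$ to the columns of these
matrices, we get
\[
 \delta_\xi(\Phi U)=\Phi U\,B_\xi,\qquad
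 \delta_\xi\sM_Y(\eta)=\sM_Y(\eta)\,B'_\xi ,
\]
where the coefficients of $B_\xi$ and $B'_\xi$ are polynomial in $z$. These two
matrices agree in orders less than $l$, and their constant term is $\kappa(\xi)$.
Subtracting, we find that
\[
 z(\xi\cdot\beta)K+[\kappa(\xi),K]\quad\text{is polynomial in }z.
\]

Let $j$ be maximal with $K_j\ne0$, and suppose $j\ge1$. Then $K_j$ commutes with all
$h_\alpha$. These classes separate the fixed points of $Y$, so $K_j$ is diagonal in
the fixed point basis. If $j\ge2$, taking $\xi=L$ gives
$lK_j=-[\kappa(L),K_{j-1}]$. The right side has zero diagonal, a contradiction.

Hence $K=K_++K_1/z$, with $K_+$ polynomial in $z$ and $K_1$ diagonal. In other words,
$K_1$ is multiplication by $K_1(1)\in H^*_A(Y)$. Add $q^\beta K_1(1)$ to $\eta$ and
subtract $q^\beta K_+$ from $U$, for every $\beta$ of order $l$. These changes are
homogeneous and make the equality hold in order $l$. In the limit we obtain the
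required $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The two lemmas give $\eta$ and the isomorphism $\Theta$. Compatibility with the
connections is \eqref{eq:inter}. We have
\begin{equation}\label{eq:FJ}
 F(J_X(\tau))=\sM_Y(\eta)\,\Theta(1).
\end{equation}
Modulo $Q$ we have $J_X(\tau)\equiv1$. The denominator in \eqref{eq:term} has degree
$\sum a_in_i$. This degree is one exactly when $n=\varrho_j$ with $1\le j\le t$, and
then the denominator is $z$. So the left side of \eqref{eq:FJ} is
$1+W_0/z+O(z^{-2})$ modulo $Q$. This forces $\Theta(1)\equiv1$ and $\eta\equiv W_0$.

Let $X$ be Fano and $\tau=0$. The term $n=0$ of $F(J_X)$ is
$\kappa(J_X)=1+O(z^{-2})$. If $n\neq0$ and $d\ne0$, then $Q^dq^{\ell(n)}$ has degree
at least two, so its coefficient is $O(z^{-2})$. Hence $F(J_X)=1+W_0/z+O(z^{-2})$,
which gives $\Theta(1)=1$ and $\eta=W_0$. The string equation gives
$J_Y(W_0)=e^{W_0/z}J_Y$.

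It remains to prove that $\tau\mapsto\eta$ is bijective. Let $\mathfrak q_l$ be the
closed ideal generated by the $Q^d$ of order at least $l$. Suppose that
$\tau'-\tau\equiv0$ modulo $\mathfrak q_l$, with $l\geq 1$, and use primes for the
objects attached to $\tau'$. Then
$J_X(\tau')\equiv J_X(\tau)+z^{-1}\sM_X(\tau)(\tau'-\tau)$ modulo
$\mathfrak q_{l+1}$. By \eqref{eq:FJ},
\[
 \sM_Y(\eta)^{-1}\sM_Y(\eta')\,\Theta'(1)\equiv
 \Theta(1)+z^{-1}\Theta(\tau'-\tau)\pmod{\mathfrak q_{l+1}} .
\]
If $\eta'\equiv\eta$ modulo $\mathfrak q_j$, with $1\le j\le l$, the left side is
$\Theta'(1)+(\eta'-\eta)/z$ modulo $\mathfrak q_{j+1}$. Comparing coefficients of
$z^{-1}$ and using induction on $j$, we obtain
\[
 \eta'-\eta\equiv\Theta(\tau'-\tau)|_{z=0}\pmod{\mathfrak q_{l+1}} .
\]
The map $\Theta|_{z=Q=0}:H^*_\bT(X)\to H^*_A(Y)\otimes R^w_\Sigma$ is a graded
bijection. By \eqref{eq:monoid}, a prescribed $\eta$ therefore comes from exactly one
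$\tau$, found order by order.
\end{proof}

\begin{rem}
The points $\iota_y\chi+nz$, $n\in\sigma\cap N$, are Zariski dense. So
\eqref{eq:term} recovers $f$ from $F(f)$ by interpolation. Hence $\cT^Y_\eta$
determines $\cT^X_\tau$, and with it $\tau$ and $J_X(\tau)$. In this way the genus
zero theory of $G/P$ and the colored fan determine that of $X$.
\end{rem}

\begin{cor}\label{c:ring}
Let $\tau$ correspond to $\eta=W_0$. There is an isomorphism of graded
$R_A[[Q]]$-algebras
\[
 \theta:\big(H^*_\bT(X)[[Q]],\star_\tau\big)\longrightarrow
 \big(H^*_A(Y)[[\Lambda_+]],\star\big),
\]
where $\star$ is the small quantum product of $Y$, such that $\theta(m)=f_m$ for
$m\in M$. Modulo $Q$ it sends $D_\alpha$ to $h_\alpha$ and $[Z_i]$ to $q_i$. If $X$
is Fano, then $\theta(D_\alpha)=h_\alpha$ and $\theta(D_j)=x_j$.
\end{cor}

\begin{proof}
Write $\bar\Theta=\Theta|_{z=0}$. The product $\star_{W_0}$ is the small one, since
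$W_0$ is a multiple of the unit. For homogeneous $\phi\in H^*_\bT(X)$, apply the
theorem to $\tau+s\phi$, with $s$ an auxiliary variable. The map $F$ commutes with
$z\partial/\partial s$. Setting $z=s=0$, we find an element $\dot\eta$ such that
\[
 \bar\Theta(\phi\star_\tau\phi')=\dot\eta\star\bar\Theta(\phi')
 \quad\text{for all }\phi' .
\]
The element $\bar\Theta(1)$ is invertible. Taking $\phi'=1$ shows that $\dot\eta$
equals $\theta(\phi):=\bar\Theta(\phi)\star\bar\Theta(1)^{-1}$. Hence $\theta$ is a
ring isomorphism.

In the same way, \eqref{eq:qde} gives
$\theta(\xi+\partial_\xi\tau)=\kappa(\xi)+\partial_\xi W_0$. Since
$\partial_m\tau=0$ for $m\in M$, this proves the assertions about $m$ and the $D_b$.
Finally $\Theta(\mathbb S^{\epsilon_i}1)=q_i\Theta(1)$, and $\mathbb S^{\epsilon_i}1$
reduces to $[Z_i]$ at $z=Q=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
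The ring $H^*_\bT(X)$ is free over $R_\bT$, with quotient $H^*(X)$. Dividing the
isomorphism $\theta$ by the characters of $A$ and of $T$ gives Theorem~\ref{A}. If
$X$ is Fano, all nonzero elements of $\Lambda_+$ have positive degree, so graded
series are polynomials. Dividing instead by the characters of $A$ and by $Q$, and
using \eqref{eq:monoid}, gives
\[
 H^*_T(X)\simeq QH^*(G/P)\otimes_{\C[q_\alpha]}R^w_\Sigma .
\]
A basis of $M$ is a regular sequence on the left, and Theorem~\ref{B} follows.
\end{proof}

\begin{ex}\label{ex:rank1}
Suppose that $r=1$, $t=0$, and that there are exactly two colors, with
$\varrho_1=1$ and $\varrho_2=-1$. All non-homogeneous smooth projective horospherical
varieties of Picard rank one have this form \cite{Pa09}; the odd symplectic
Grassmannians are among them. Then $\Lambda_+=\N^2$ and
\[
 QH^*(X)=QH^*(G/P)/(h_1-h_2),\qquad Q=q_1q_2 .
\]
For $G/P=SL_3/B$ the variety $X$ is the quadric $\mathrm{Gr}(2,4)$. The relations of
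$QH^*(SL_3/B)$ are
\[
 h_1^2-h_1h_2+h_2^2=q_1+q_2,\qquad h_1h_2(h_1-h_2)=q_1h_2-q_2h_1 .
\]
We get $h^2=q_1+q_2$, $hq_1=hq_2$ and $q_1q_2=Q$. This is the usual presentation of
$QH^*(\mathrm{Gr}(2,4))$, in which $q_1$ and $q_2$ are the classes of the two planes.
\end{ex}

\section{The Landau--Ginzburg mirror}\label{S:mirror}

In this section $X$ is Fano, $\tau=0$, and there are no auxiliary variables.

Let $\widehat\Gamma_X=\prod\Gamma(1+w)$, where $w$ runs over the equivariant Chern
roots of $X$. For $q\in\R_{>0}^\cD$ write $q^{-D}=\prod q_b^{-D_b}$. Put
$\Gamma_p=\prod_{w\in T_pX}\Gamma(w(\lambda))$ and
\[
 \Pi_X(q,\lambda)=\int_Xq^{-D}\,\widehat\Gamma_X\,J_X\big|_{z=-1}
 =\sum_{p\in X^\bT}q^{-D|_p}\,\Gamma_p\,J_X|_p(\lambda,-1).
\]
Define $\Pi_Y(q,\chi)$ in the same way, using the classes $h_\alpha$. The equation
\eqref{eq:qde} for an ample class has polynomial coefficients and a regular
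singularity at $Q=0$. By the Frobenius method, these $J$-functions are entire in the
Novikov variables. They are holomorphic in the equivariant parameters outside a
locally finite union of hyperplanes missing the origin.

Rietsch's mirror \cite{Ri08} is a smooth affine variety $\check Y$, smooth over
$\Spec\C[q_\alpha^{\pm1}]$, with a function $W_Y$ and a relative volume form. If $G$
has several simple factors, one takes the product. The \emph{Brieskorn lattice} of
such a family is the cokernel of $zd+dW_Y\wedge$ in relative top forms, polynomial in
$z$, with its Gauss--Manin connection. We use two results of Chow.

\smallskip
(R1) \cite[Theorem 1.2]{Ch23} The Brieskorn lattice of $W_Y$ is isomorphic to
$H^*(Y)[z][q_\alpha^{\pm1}]$ with the quantum connection. The volume form corresponds
to $1$.

(R2) \cite[Theorem 1.11 and \S4]{Ch25} The positive real locus of each positive fiber
has logarithmic coordinates $v\in\R^{\dim Y}$ in which the volume form is $dv$ and
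$W_Y$ is a Laurent polynomial in $(q_\alpha,e^v)$ with positive coefficients. One has
\[
 \Pi_Y(q,\chi)=\int e^{-W_Y+\mu_\chi(v,\log q)}\,dv,
\]
where the linear form $\mu_\chi$ depends linearly on $\chi$ and is real for real
$\chi$.

\smallskip
The identity in (R2) extends from small $\chi$ by analytic continuation. A change of
the equivariant lifts $h_\alpha$ only changes $\mu_\chi$.

We define the mirror of $X$ as the family
\[
 \check X=\check Y\times\Spec\C[x_j^{\pm1}]\longrightarrow\Spec\C[\Lambda]
 \longrightarrow\Spec\C[H_2(X,\Z)],\qquad W=W_Y+W_0 .
\]
The second arrow is a torsor under the dual torus of $T$. Its invariant volume form
and that of $\check Y$ give a relative volume form $\Omega$ on $\check X$. For
$u\in M_\R$ put $(e^uq)_b=e^{\langle u,\varrho_b\rangle}q_b$. The positive locus
$\check X_{>0}(q)$ of the fiber through $q$ has coordinates $(u,v)$, and there
$\Omega=du\,dv$.

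\begin{thm}\label{t:mirror}
Let $X$ be a smooth Fano horospherical variety.

{\rm(i)} The Brieskorn lattice of $(\check X,W)$ is isomorphic to
$H^*(X)[z][Q^{\pm1}]$ with the small quantum connection, and $\Omega$ corresponds to
$1$.

{\rm(ii)} For all $q\in\R^\cD_{>0}$, as meromorphic functions of
$\lambda=(\chi,\nu)$,
\begin{equation}\label{eq:gamma}
 \Pi_X(q,\lambda)=\int_{M_\R}e^{\langle u,\nu\rangle}\,\Psi(e^uq,\chi)\,du,
 \qquad\text{where }\Psi=e^{-W_0}\Pi_Y .
\end{equation}
In particular, non-equivariantly,
\[
 \int_Xq^{-D}\,\widehat\Gamma_X\,J_X\big|_{z=-1}
 =\int_{\check X_{>0}(q)}e^{-W}\,\Omega .
\]
\end{thm}

For (ii) we compare leading terms at the fixed points, as in \cite{Ir09,Ch25}. Denote
the right side of \eqref{eq:gamma} by $I(q,\lambda)$. For $s>0$ and
$\xi\in\Lambda^*$, put $(s^\xi q)_b=s^{\xi\cdot\epsilon_b}q_b$. Let $C_p$ be the cone
of real $\lambda$ on which all weights of $T_pX$ are positive. It is nonempty by
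Lemma~\ref{l:local}. A generic real $\lambda$ lies in exactly one $C_p$, and then
$L|_p(\lambda)>L|_{p'}(\lambda)$ for all $p'\ne p$.

\begin{lemma}\label{l:limit}
For generic $\lambda\in C_p$ the integral $I(s^Lq,\lambda)$ converges for small $s$,
and
\[
 \lim_{s\to0}s^{L|_p}\,I(s^Lq,\lambda)=q^{-D|_p}\,\Gamma_p .
\]
\end{lemma}

\begin{proof}
Let $p\in Y_\sigma$. By a translation of $u$, the left side is unchanged if we replace
$L$ by $L^\sigma$. We first find the pointwise limit of the integrand. By
Theorem~\ref{t:main},
\begin{equation}\label{eq:Psi}
 \Psi(q,\chi)=\sum_{y\in Y^A}q^{-\kappa(D)|_y}\,\Gamma_y\,F(J_X)|_y(\chi,-1).
\end{equation}
If $y$ maps to $p'\in Y_\sigma$, then $\kappa(L^\sigma)|_y=L^\sigma|_{p'}$, since
$L^\sigma$ has $T$-weight zero on $Y_\sigma$. So only the points $y$ over $p$
contribute to the limit $\Psi_p$ of $s^{L^\sigma|_p}\Psi(s^{L^\sigma}q,\chi)$.

The series $F(J_X)=e^{W_0/z}J_Y$ is entire and supported on $\N^\cD$. The monomials
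that survive as $s\to0$ are the $q^{\ell(n)}$ with $n\in\sigma$. Their coefficients
are given by \eqref{eq:term} with $f=1$. Hence
\[
 \Psi_p(q,\chi)=\sum_{y\mapsto p}\ \sum_{n\in\sigma\cap N}
 \frac{q^{-D|_p(\iota_y\chi-n)}\;\Gamma_y}
      {\prod_{w\in T_pX}\prod_{c=1}^{w(n)}(\iota_y^*w-c)} .
\]
The term $(y,n)$ is the residue of $q^{-D|_p}\Gamma_p$ at
$\lambda=\iota_y\chi-n$, taken in the variables $\nu_i=\langle m_i,\nu\rangle$. By
Lemma~\ref{l:local}, this function is a factor independent of $\nu$ times a product
of functions $q_i^{-\nu_i}\prod_k\Gamma(\nu_i+b_{ik})$. Here the $b_{ik}$ are the
$A$-weights of $E_i|_p$.

The sum of the residues of each such function is the classical Mellin--Barnes
expansion of the multiplicative convolution of the functions
$q_i^{b_{ik}}e^{-q_i}$. Therefore $\Psi_p>0$, and since $\lambda\in C_p$,
\[
 \int_{M_\R}e^{\langle u,\nu\rangle}\Psi_p(e^uq,\chi)\,du=q^{-D|_p}\Gamma_p .
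\]

Finally, our integrands are log-concave in $u$, by (R2) and Pr\'ekopa's theorem.
Log-concave functions which converge pointwise to a positive integrable function are
eventually bounded by a fixed function $Ce^{-\varepsilon|u|}$. Dominated convergence
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mirror}]
(i) Set $\chi=0$ in $\Theta$ and invert $Q$. By \eqref{eq:monoid} we get
\[
 H^*_T(X)[z][Q^{\pm1}]\simeq H^*(Y)[z][\Lambda],\qquad 1\mapsto1 .
\]
The connection on the right is
$\nabla_\xi=z\partial_\xi+\kappa(\xi)\star{}+\partial_\xi W_0$. By (R1), this is the
Brieskorn lattice of $W$ relative to $\Spec\C[\Lambda]$. The lattice relative to
$\Spec\C[H_2(X,\Z)]$ is its quotient by the images of the operators $\nabla_m$,
$m\in M$, because the $\partial_m$ span the invariant vector fields along the
remaining fibers. On the left, $\nabla_m$ is multiplication by the equivariant
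parameter $m$. So the quotient is $H^*(X)[z][Q^{\pm1}]$.

(ii) By (R2), $I$ is the integral of $e^{-W}$ times the exponential of an affine form
in $(u,v)$. The linear part $\mu'_\lambda$ of this form is linear in $\lambda$. For
real $\lambda$, the integral converges if and only if $\mu'_\lambda$ is interior to
the cone spanned by the exponents of $W$. By Lemma~\ref{l:limit} this holds for a
generic $\lambda$ and for $-\lambda$. Hence the cone is the whole space. So $I$ is
entire in $\lambda$, analytic in $q$, and can be differentiated under the integral
sign. In particular $-\partial_mI=\langle m,\nu\rangle I$ for $m\in M$.

Let $e'$ be the number of fixed points of $X$. The linear forms $L|_p$ are distinct,
since each $C_p$ is nonempty. By \eqref{eq:qde} and Cramer's rule there is a relation
\[
 \sum_{k=0}^{e'}P_k(Q,\lambda,z)\,\delta_L^k\,J_X=0
\]
with polynomial coefficients, where $P_{e'}|_{Q=0}$ is a nonzero polynomial in
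$\lambda$. Multiplication by $m\in M$ is the operator $\delta_m$. So by
\eqref{eq:inter} the same relation holds for $F(J_X)$, with $m$ acting as $\delta_m$.
At $z=-1$, conjugation by $q^{-\kappa(D)}$ turns $\delta_\xi$ into $-\partial_\xi$.
Using \eqref{eq:Psi} and integrating over $u$, which does not change $Q$, we obtain
\[
 \sum_{k=0}^{e'}P_k(Q,\lambda,-1)\,(-\partial_L)^kI=0 .
\]

Fix $q$ and restrict to the ray $s^Lq$. For generic $\lambda$ this is an ordinary
differential equation of order $e'$. The $e'$ functions
$s^{-L|_p}J_X|_p(\lambda,-1)$ are independent solutions. Thus along the ray
\[
 I=\sum_pc_p(\lambda)\,s^{-L|_p}J_X|_p(\lambda,-1),
\]
and the $c_p$ are meromorphic in $\lambda$ by Cramer's rule. For generic
$\lambda\in C_p$ the term $p$ dominates as $s\to0$. Lemma~\ref{l:limit} then gives
$c_p=q^{-D|_p}\Gamma_p$ there, and hence everywhere. Taking $s=1$ proves
\eqref{eq:gamma}. Setting $\lambda=0$ gives the last formula.
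\end{proof}

\section{Singular varieties and an open question}\label{S:app}

Let now $X$ be a complete locally factorial horospherical variety, possibly singular.
The graded ring
\[
 \cA_\Sigma=QH^*(G/P)\otimes_{\C[q_\alpha]}R^w_\Sigma
\]
and the elements \eqref{eq:f} are still defined. Batyrev and Moreau observed that the
stringy $E$-function of $X$ need not be a polynomial. The ring $\cA_\Sigma$ shows
where such poles come from.

\begin{prop}
One has $E_{\rm st}(X;u,v)=(1-uv)^rP(\cA_\Sigma,uv)$, where $P$ denotes the
Poincar\'e series. If $\cA_\Sigma/(f_1,\dots,f_r)$ is finite-dimensional, then
$E_{\rm st}(X;u,v)$ is its Poincar\'e polynomial. In that case the stringy Hodge
numbers of $X$ exist and are nonnegative.
\end{prop}

\begin{proof}
The ring $\cA_\Sigma$ is free over $R^w_\Sigma$, with the Schubert classes as a basis.
The first formula is therefore \cite[Proposition 6.1]{BM13}. The Stanley--Reisner
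ring of a complete simplicial fan is Cohen--Macaulay of dimension $r$, and hence so
is $\cA_\Sigma$. If the quotient is finite-dimensional, then $f_1,\dots,f_r$ is a
homogeneous system of parameters of degree one, and so a regular sequence.
\end{proof}

\begin{ex}
Let $X$ be the projective cone over $\mathrm{Gr}(2,4)$, viewed as an embedding of
$SL_3/U$ \cite[Example 6.2]{BM13}. Its stringy $E$-function has a pole at $uv=-1$.
Here $f_1=h_1-x$ and $f_2=h_2-x$. The relations in Example~\ref{ex:rank1} give
\[
 \cA_\Sigma/(f_1,f_2)=\C[x,q_1,q_2]\big/\big(x^2-q_1-q_2,\ x(q_1-q_2),\ xq_1q_2\big).
\]
The spectrum contains the line $x=0$, $q_1=-q_2$. Along it, the quantum cohomology of
$SL_3/B$ has a character which vanishes on all divisor classes. The coordinate on
this line has degree two, in agreement with the position of the pole.
\end{ex}

\begin{question}
Does the converse hold? That is, if $E_{\rm st}(X;u,v)$ is a polynomial, is
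$\cA_\Sigma/(f_1,\dots,f_r)$ finite-dimensional?
\end{question}

\begin{thebibliography}{GPPS}

\bibitem[Ba93]{Ba93} V. Batyrev, \emph{Quantum cohomology rings of toric manifolds},
Ast\'erisque 218 (1993).

\bibitem[BM13]{BM13} V. Batyrev and A. Moreau, \emph{The arc space of horospherical
varieties and motivic integration}, Compos. Math. 149 (2013); arXiv:1203.0671.

\bibitem[Br89]{Br89} M. Brion, \emph{Groupe de Picard et nombres caract\'eristiques
des vari\'et\'es sph\'eriques}, Duke Math. J. 58 (1989).

\bibitem[Bro14]{Bro14} J. Brown, \emph{Gromov--Witten invariants of toric
fibrations}, Int. Math. Res. Not. (2014).

\bibitem[Ch23]{Ch23} C. H. Chow, \emph{The $D_\hbar$-module mirror conjecture for flag
varieties}, arXiv:2311.15523.

\bibitem[Ch25]{Ch25} C. H. Chow, \emph{Gamma conjecture I for flag varieties},
arXiv:2501.13221.

\bibitem[Gi98]{Gi98} A. Givental, \emph{A mirror theorem for toric complete
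intersections}, Progr. Math. 160, Birkh\"auser, 1998.

\bibitem[GPPS]{GPPS} R. Gonzales, C. Pech, N. Perrin and A. Samokhin, \emph{Geometry
of horospherical varieties of Picard rank one}, arXiv:1803.05063.

\bibitem[HKM]{HKM} J. Hofscheier, A. Khovanskii and L. Monin, \emph{Cohomology rings
of toric bundles and the ring of conditions}, arXiv:2006.12043.

\bibitem[Ir09]{Ir09} H. Iritani, \emph{An integral structure in quantum cohomology and
mirror symmetry for toric orbifolds}, Adv. Math. 222 (2009).

\bibitem[Ir17a]{Ir17a} H. Iritani, \emph{Shift operators and toric mirror theorem},
Geom. Topol. 21 (2017).

\bibitem[Ir17b]{Ir17b} H. Iritani, \emph{A mirror construction for the big equivariant
quantum cohomology of toric manifolds}, Math. Ann. 368 (2017).

\bibitem[Ir23]{Ir23} H. Iritani, \emph{Quantum cohomology of blowups},
arXiv:2307.13555.

\bibitem[Ir25]{Ir25} H. Iritani, \emph{Fourier analysis of equivariant quantum
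cohomology}, arXiv:2501.18849.

\bibitem[IK]{IK} H. Iritani and Y. Koto, \emph{Quantum cohomology of projective
bundles}, arXiv:2307.03696.

\bibitem[KKP]{KKP} L. Katzarkov, M. Kontsevich and T. Pantev, \emph{Hodge theoretic
aspects of mirror symmetry}, Proc. Sympos. Pure Math. 78 (2008).

\bibitem[Ko]{Ko} Y. Koto, \emph{A mirror theorem for non-split toric bundles},
arXiv:2310.09888.

\bibitem[Pa09]{Pa09} B. Pasquier, \emph{On some smooth projective two-orbit varieties
with Picard number 1}, Math. Ann. 344 (2009).

\bibitem[PM]{PM} B. Pasquier and L. Manivel, \emph{Horospherical two-orbit varieties
as zero loci}, arXiv:2012.05513.

\bibitem[QK]{QK} \emph{Quantum Kirwan and shift operators}, preprint,
arXiv:2612.20245.

\bibitem[Ri08]{Ri08} K. Rietsch, \emph{A mirror symmetric construction of
$qH^*_T(G/P)_{(q)}$}, Adv. Math. 217 (2008).

\bibitem[SU03]{SU03} P. Sankaran and V. Uma, \emph{Cohomology of toric bundles},
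Comment. Math. Helv. 78 (2003).

\bibitem[Te14]{Te14} C. Teleman, \emph{Gauge theory and mirror symmetry}, Proceedings
of the ICM, Seoul, 2014.

\bibitem[Ti11]{Ti11} D. Timashev, \emph{Homogeneous spaces and equivariant
embeddings}, Encyclopaedia Math. Sci. 138, Springer, 2011.

\end{thebibliography}

\end{document}
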